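\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\setlist{itemsep=0pt, topsep=2pt}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rs}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Unavoidable oriented graphs at successor and singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benford, DeBiasio and Larson characterized the countably-infinite oriented graphs which occur in every countably-infinite tournament, and showed that each of them always occurs as a spanning subgraph. They asked whether the Generalized Continuum Hypothesis (GCH) extends this theorem beyond $\aleph_1$. We show that, relative to a weakly compact cardinal, the extension to $\aleph_2$ is independent of ZFC${}+{}$GCH. Relative to a proper class of weakly compact cardinals, the theorem can hold at the successor of every regular cardinal.

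For limit cardinals we give a complete answer in ZFC. The characterization holds at an uncountable limit cardinal $\kappa$ if and only if $\kappa$ is a strong limit which is regular or has countable or weakly compact cofinality. The statement about spanning subgraphs fails at every singular cardinal.
\end{abstract}

\section{Introduction}

An oriented graph is a directed graph with no loops and no pair of opposite edges. Further terminology is collected in Section~\ref{sec:not}.

A finite oriented graph lies in all sufficiently large tournaments exactly when it is acyclic. Benford, DeBiasio and Larson \cite{BDL} took up the corresponding problem for infinite graphs. For an infinite cardinal $\kappa$, an oriented graph is \emph{$\kappa$-unavoidable} if it embeds into all tournaments of cardinality $\kappa$, and \emph{strongly $\kappa$-unavoidable} if the embeddings can be taken to be surjective. They compared four properties of an oriented graph $G$ on $\kappa$ vertices.
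\begin{enumerate}[label=(\textbf{U\arabic*})]
\item\label{u1} $G$ is strongly $\kappa$-unavoidable.
\item\label{u2} $G$ is $\kappa$-unavoidable.
\item\label{u3} Both of the transitive tournaments $K_\kappa$ and $K_{\kappa^*}$ contain $G$.
\item\label{u4} $G$ has neither directed cycles nor infinite directed paths, and all degrees in its transitive closure are less than $\kappa$.
\end{enumerate}
We say that an implication between these properties holds \emph{at $\kappa$} if it holds for all $G$ on $\kappa$ vertices. At every $\kappa$ we have \ref{u1}$\Rightarrow$\ref{u2}$\Rightarrow$\ref{u3}$\Leftrightarrow$\ref{u4}.

The main theorem of \cite{BDL} is that all four properties are equivalent at $\aleph_0$. That paper also proves their equivalence at $\aleph_1$ and at strongly inaccessible cardinals, and proves \ref{u2}$\Rightarrow$\ref{u1} at every regular cardinal. In the other direction, it shows that \ref{u4}$\Rightarrow$\ref{u2} fails at $\kappa$ if $\mu^+<\kappa\le 2^\mu$ for some infinite $\mu$. Since GCH removes this obstruction, the authors ask whether, and at which cardinals, GCH gives the equivalence.

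Our first two results show that GCH does not decide the first open case, $\kappa=\aleph_2$.

\begin{theorem}\label{thm:pos}
Let $\lambda$ be an uncountable regular cardinal and let $\kappa>\lambda$ be weakly compact. After forcing with the L\'evy collapse $\Col(\lambda,{<}\kappa)$, we have $\kappa=\lambda^+$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every tournament of cardinality $\kappa$ contains $K_\alpha$ for all $\alpha<\kappa$, or contains $K_{\alpha^*}$ for all $\alpha<\kappa$.
\item \ref{u1}--\ref{u4} are equivalent at $\kappa$.
\end{enumerate}
If there is a proper class of weakly compact cardinals, then in some class forcing extension GCH holds and (i) and (ii) hold at the successor of every regular cardinal.
\end{theorem}

\begin{theorem}\label{thm:neg}
Assume GCH and let $\mu$ be an infinite cardinal. There is a cardinal-preserving forcing extension in which GCH holds and \ref{u4}$\Rightarrow$\ref{u2} fails at $\mu^{++}$.
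\end{theorem}

\begin{corollary}
If a weakly compact cardinal is consistent with ZFC, then the equivalence of \ref{u1}--\ref{u4} at $\aleph_2$ is independent of ZFC${}+{}$GCH.
\end{corollary}

The proof for $\aleph_1$ in \cite{BDL} rests on the Baumgartner--Hajnal theorem \cite{BH} that $\omega_1\to(\alpha)^2_2$ for all $\alpha<\omega_1$. The same route to $\aleph_2$ would need $\omega_2\to(\alpha)^2_2$ for all $\alpha<\omega_2$. This goes back to Erd\H{o}s and Hajnal \cite{EH71}, and to our knowledge its consistency is still open; Foreman and Hajnal \cite{FH} obtained $\omega_2\to(\omega_1^2+1,\alpha)^2$ from much larger cardinals. Theorem~\ref{thm:pos}(i) gives the consistency of the tournament version of the problem. It does not settle the partition relation, because the transitive subtournaments we find need not be monotone in the order of the ordinals.

At limit cardinals there is no independence of this kind, and the answer depends on the cofinality as well as on cardinal arithmetic.

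\begin{theorem}\label{thm:limit}
Let $\kappa$ be an uncountable limit cardinal. Then \ref{u4}$\Rightarrow$\ref{u2} holds at $\kappa$ if and only if $\kappa$ is a strong limit and either $\kappa$ is regular, or $\cof(\kappa)=\omega$, or $\cof(\kappa)$ is weakly compact.
\end{theorem}

For instance, the implication holds at $\aleph_\omega$ under GCH, but it fails at $\aleph_{\omega_1}$ in ZFC. We also show that the regularity assumption in the dichotomy of \cite{BDL} can never be dropped.

\begin{theorem}\label{thm:dich}
For every infinite cardinal $\kappa$, \ref{u2}$\Rightarrow$\ref{u1} holds at $\kappa$ if and only if $\kappa$ is regular.
\end{theorem}

Another question in \cite{BDL} is whether embedding into all \emph{transitive} tournaments of cardinality $\kappa$ says more about $G$ than \ref{u3} does. We determine exactly when it does.

\begin{theorem}\label{thm:trans}
For every uncountable cardinal $\kappa$, the following are equivalent.
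\begin{enumerate}[label=(\roman*)]
\item Every oriented graph on $\kappa$ vertices satisfying \ref{u4} embeds into every transitive tournament of cardinality $\kappa$.
\item We have $2^\mu<\kappa$ for all infinite $\mu$ with $\mu^+<\kappa$, and if $\kappa$ is singular, then $\cof(\kappa)$ is $\omega$ or weakly compact.
\end{enumerate}
\end{theorem}

So in the model of Theorem~\ref{thm:neg} there is a graph which embeds into every transitive tournament of cardinality $\mu^{++}$ but is not $\mu^{++}$-unavoidable. Finally, Corollary~\ref{cor:bounded} answers the second part of \cite[Question~3.6]{BDL}.

These results fall short of a complete classification in the following respects.

\begin{question}
Does \ref{u4}$\Rightarrow$\ref{u2} hold at $\lambda^+$ when $\lambda$ is a singular strong limit? Can it fail at $\lambda^+$ when $\lambda$ is strongly inaccessible? Are large cardinals needed for it to hold at $\aleph_2$?
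\end{question}

\subsection{Notation and standard facts}\label{sec:not}

We write $x\to y$ if $(x,y)$ is an edge, and $X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. The out- and in-neighborhoods of $x$ are $N^+(x)$ and $N^-(x)$. Subgraphs need not be induced, and components are those of the underlying undirected graph. For a linear order $\tau$, the tournament $K_\tau$ has $x\to y$ when $x$ precedes $y$, and $\tau^*$ is the reverse order. We call an oriented graph \emph{short} if it has no directed cycle and no infinite directed path in either direction. A non-empty short graph has a source and a sink.

A \emph{pattern} in a tournament $K$ is a function $f$ from a subset of $V(K)$ to $\{+,-\}$. We put $N(f)=\bigcap_{x\in\dom f}N^{f(x)}(x)$ and say that the members of $N(f)$ \emph{realize} $f$.

For an infinite cardinal $\theta$, let $H(\theta)$ be the oriented graph on $\theta\times\theta$ in which
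\[(\alpha,\beta)\to(\gamma,\delta)\quad\text{if and only if}\quad \alpha>\gamma\text{ and }\beta<\delta.\]
This graph, which is taken from \cite{BDL}, is transitive and short.

Regular cardinals are infinite. A cardinal $\theta$ satisfies $\theta\to(\theta)^2_2$ exactly when it is $\omega$ or weakly compact. A partial order is \emph{$\lambda$-closed} if decreasing sequences of length less than $\lambda$ have lower bounds. For background on forcing, see \cite{J}.

\begin{fact}\label{fact}
Let $\nu$ be an infinite cardinal.
\begin{enumerate}[label=(\roman*)]
\item A short graph on at most $\nu$ vertices embeds into both $K_\alpha$ and $K_{\alpha^*}$ for some $\alpha<\nu^+$.
\item If $\nu$ is regular, then every tournament on more than $2^{<\nu}$ vertices contains $K_\nu$ or $K_{\nu^*}$.
\item A short graph on at most $\nu$ vertices embeds into every tournament on more than $2^\nu$ vertices.
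\end{enumerate}
\end{fact}

Part (i) is \cite[Proposition~3.13]{BDL}. Part (ii) follows from the Erd\H{o}s--Rado theorem $(2^{<\nu})^+\to(\nu)^2_2$ (see \cite{EHMR}) on well-ordering the vertices and coloring pairs by their direction. Part (iii) follows from (i) and from (ii) applied to $\nu^+$.

The next lemma is \cite[Lemmas~3.10 and~3.11]{BDL}, with a slightly wider hypothesis.

\begin{lemma}\label{lem:cover}
Let $\kappa$ be uncountable and let $G$ be a short graph on $\kappa$ vertices. Suppose that any fewer than $\kappa$ components of $G$ have fewer than $\kappa$ vertices in total. If each component is $\kappa$-unavoidable, then $G$ is strongly $\kappa$-unavoidable.
\end{lemma}

\begin{proof}
List the components in order type $\kappa$ and embed them in turn into a given tournament on $\kappa$. At each step let $v$ be the least unused vertex. It has $\kappa$ unused out-neighbors or $\kappa$ unused in-neighbors. Send a source (respectively, a sink) of the current component to $v$, and embed the rest of the component among those neighbors. The vertex $\gamma$ is used by step $\gamma$ at the latest.
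\end{proof}

If $\kappa$ is uncountable and regular and $G$ satisfies \ref{u4}, then every component of $G$ has fewer than $\kappa$ vertices, so the size hypothesis of Lemma~\ref{lem:cover} holds.

\section{Successor cardinals}\label{sec:succ}

\subsection{Finding long transitive subtournaments}\label{sec:long}

In this section we give a sufficient condition for conclusion (i) of Theorem~\ref{thm:pos}. Let $\kappa=\lambda^+$ with $\lambda$ infinite, and let $K$ be a tournament of cardinality $\kappa$. A set of vertices is \emph{large} if it has cardinality $\kappa$, and $X\subseteq^*Y$ means that $|X\setminus Y|\le\lambda$.

For $\diamond\in\{+,-\}$, a \emph{$\diamond$-chain} of length $\nu$ is a sequence $(X_\xi)_{\xi<\nu}$ of large sets, not necessarily disjoint, such that
\[X_\eta\subseteq^*N^\diamond(x)\quad\text{whenever }\xi<\eta<\nu\text{ and }x\in X_\xi.\]
A \emph{chain} is a $+$-chain or a $-$-chain.

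\begin{lemma}\label{lem:chain}
Suppose that every large set contains a chain of length $\nu$ for every regular $\nu\le\lambda$. Then $K$ contains $K_\alpha$ for all $\alpha<\kappa$, or contains $K_{\alpha^*}$ for all $\alpha<\kappa$.
\end{lemma}

\begin{proof}
We first find a large set $Z$ and a sign $\diamond$ such that every large subset of $Z$ contains $\diamond$-chains of all regular lengths $\nu\le\lambda$. If $V(K)$ and $+$ do not work, then some large $Z$ has no $+$-chain of some regular length $\nu_0\le\lambda$. Initial segments of chains are chains, so every large subset of $Z$ has $-$-chains of all regular lengths in $[\nu_0,\lambda]$, and hence of all smaller lengths too.

By symmetry assume that $\diamond=+$. We prove by induction on $\alpha<\kappa$ that every large $Y\subseteq Z$ contains $K_\alpha$. This is clear for $\alpha\le1$. Otherwise write $\alpha=\sum_{\xi<\nu}\alpha_\xi$, where $\nu\le\lambda$ is regular and each $\alpha_\xi$ is less than $\alpha$ (possibly $0$). Take a $+$-chain $(X_\xi)_{\xi<\nu}$ in $Y$, and choose copies $W_\xi\subseteq X_\xi$ of $K_{\alpha_\xi}$ in turn. At step $\xi$ at most $\lambda$ vertices have been chosen, so their common out-neighborhood in $X_\xi$ is large. By induction we can choose $W_\xi$ inside it. Then $\bigcup_{\xi<\nu}W_\xi$ is a copy of $K_\alpha$.
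\end{proof}

Now suppose that $\lambda$ is regular. A \emph{guide} for $K$ is a non-empty $\lambda$-closed partial order $\QQ$ together with patterns $f_q$, for $q\in\QQ$, which have the following properties.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{a1} If $r\le q$, then $f_q\subseteq f_r$.
\item\label{a2} If $x\notin\dom f_q$ and $\diamond\in\{+,-\}$, then $f_r(x)=\diamond$ for some $r\le q$.
\item\label{a3} If $S\subseteq\dom f_q$ and $|S|\le\lambda$, then $N(f_q\rs S)$ is large.
\end{enumerate}
One should think of $f_q$ as partial information about the edges at a new vertex. The first case of the next proof adapts the greedy argument by which Erd\H{o}s and Hajnal \cite{EH78} embedded countable graphs into graphs witnessing negative partition relations.

\begin{lemma}\label{lem:guide}
If $K$ has a guide, then $K$ contains every tournament of cardinality $\lambda$, or $K$ has a chain of length $\lambda$.
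\end{lemma}

\begin{proof}
Say that $D\subseteq V(K)$ is \emph{$q$-null} if $|D\cap N(f_q\rs S)|\le\lambda$ for some $S\subseteq\dom f_q$ with $|S|\le\lambda$. A union of at most $\lambda$ many $q$-null sets is $q$-null. By \ref{a3}, $V(K)$ is not $q$-null. By \ref{a1}, a $q$-null set is $r$-null for all $r\le q$.

\emph{Case 1: there is $q^*$ such that $\dom f_s$ is $r$-null for all $r,s\le q^*$.} Let $L$ be a tournament on $\lambda$. We construct vertices $x_\xi$ for $\xi<\lambda$ and, for each $\eta<\lambda$, a decreasing sequence $(q^\eta_\xi)_{\xi\le\eta}$ with $q^\eta_0=q^*$. We require that, for $\zeta<\xi\le\eta$, the pattern $f_{q^\eta_\xi}$ takes the value $+$ at $x_\zeta$ if $\zeta\to\eta$ in $L$, and the value $-$ otherwise. At limit stages we take lower bounds.

Suppose that $q^\eta_\xi$ is defined for all $\eta\ge\xi$, and put $r=q^\xi_\xi$. The sets $\dom f_{q^\eta_\xi}$ for $\eta>\xi$ are $r$-null, and so is the complement of $N(f_r\rs\{x_\zeta:\zeta<\xi\})$. Choose $x_\xi$ outside all of these sets. For each $\eta>\xi$, use \ref{a2} to choose $q^\eta_{\xi+1}\le q^\eta_\xi$ giving the required value to $x_\xi$. The map $\xi\mapsto x_\xi$ embeds $L$ into $K$.

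\emph{Case 2: there is no such $q^*$.} Then for every $q$ there are $r,s\le q$ such that $\dom f_s$ is not $r$-null, and therefore not $q$-null. So we can build a decreasing sequence $(q_\xi)_{\xi<\lambda}$ and signs $\diamond_\xi$ such that
\[D_\xi=\{x: f_{q_{\xi+1}}(x)=\diamond_\xi\}\]
is not $q_\xi$-null. Identify $V(K)$ with $\kappa$. For each $\xi$, recursively choose distinct vertices $y_\gamma\in D_\xi\cap N(f_{q_\xi}\rs\gamma)$ for $\gamma<\kappa$, and let $X_\xi$ be the set of these vertices. Then $X_\xi$ is large, and $X_\xi\subseteq^*N^{f_{q_\xi}(x)}(x)$ for every $x\in\dom f_{q_\xi}$.

If $\xi<\eta$ and $x\in X_\xi$, then $f_{q_\eta}(x)=\diamond_\xi$, so $X_\eta\subseteq^*N^{\diamond_\xi}(x)$. Passing to $\lambda$ many indices with the same sign gives a chain.
\end{proof}

\begin{proposition}\label{prop:guide}
Let $\lambda$ be regular and $\kappa=\lambda^+$. If every tournament of cardinality $\kappa$ has a guide, then (i) and (ii) of Theorem~\ref{thm:pos} hold at $\kappa$.
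\end{proposition}

\begin{proof}
If $K$ contains every tournament of cardinality $\lambda$, then it contains $K_\alpha$ for all $\alpha<\kappa$. Otherwise Lemma~\ref{lem:guide} gives a chain of length $\lambda$ in every large set, and Lemma~\ref{lem:chain} applies. This proves (i).

To see that (i) implies (ii), let $G$ satisfy \ref{u4}. Each component of $G$ has at most $\lambda$ vertices, so it is $\kappa$-unavoidable by (i) and Fact~\ref{fact}(i). Lemma~\ref{lem:cover} now gives \ref{u1}.
\end{proof}

\begin{remark}\label{rem:omega}
Every tournament of cardinality $\aleph_1$ has a guide. Take $\QQ$ to be the uncountable sets of vertices ordered by inclusion, and put $f_X(x)=\diamond$ when $X\subseteq^*N^\diamond(x)$. This reproves the result of \cite{BDL} for $\aleph_1$ without the Baumgartner--Hajnal theorem.
\end{remark}

\subsection{Collapsing a weakly compact cardinal}

In this section we prove Theorem~\ref{thm:pos}. The guide comes from the unused part of the collapse, in the same way as the closed dense family of positive sets obtained from a measurable cardinal in \cite{GJM}.

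We use the following standard property of a weakly compact cardinal $\kappa$ (see \cite[Section~16]{C}). If $M$ is a transitive model of ZFC without the power set axiom, $|M|=\kappa\in M$, and $M$ is closed under sequences of length less than $\kappa$, then there is an elementary embedding $j:M\to M'$ with critical point $\kappa$, where $M'$ is transitive and has the same closure.

\begin{lemma}\label{lem:levy}
Let $\lambda$ be regular, let $\kappa>\lambda$ be weakly compact, and let $g$ be generic for $\CC=\Col(\lambda,{<}\kappa)$. In $V[g]$, every tournament on $\kappa$ has a guide.
\end{lemma}

\begin{proof}
The forcing $\CC$ is a $\lambda$-closed, $\kappa$-c.c.\ subset of $V_\kappa$, and $\kappa=\lambda^+$ in $V[g]$. Let $K\in V[g]$ be a tournament on $\kappa$, with a name $\dot K\in H_{\kappa^+}$. Choose a transitive $M\prec H_{\kappa^+}$ as above with $V_\kappa,\CC,\dot K\in M$, and take $j:M\to M'$.

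We have $j(\CC)\cong\CC\times\QQ$, where $\QQ=\Col(\lambda,[\kappa,j(\kappa)))$. This forcing is the same in $M'$, $V$ and $V[g]$, and it is $\lambda$-closed in $V[g]$. Since $j$ fixes each element of $\CC$, whenever $h$ is $\QQ$-generic over $V[g]$ the map $j$ lifts to an elementary embedding $j:M[g]\to M'[g][h]$. Then $j(K)$ is a tournament on $j(\kappa)$. Working in $V[g]$, for $x<\kappa$ define
\[f_q(x)=\diamond\quad\text{if and only if}\quad q\text{ forces that }\kappa\in N^\diamond(x)\text{ in }j(K).\]
Properties \ref{a1} and \ref{a2} are immediate.

For \ref{a3}, let $S\subseteq\dom f_q$ with $|S|\le\lambda$, and put $f=f_q\rs S$. The set $S$ is bounded in $\kappa$, so by the chain condition $f$ has a name in $V_\kappa$. Hence $f\in M[g]$ and $j(f)=f$. If $N(f)\subseteq\gamma$ for some $\gamma<\kappa$, then by elementarity every vertex of $j(K)$ realizing $f$ is below $\gamma$. But $\kappa$ realizes $f$ when $q\in h$. So $N(f)$ is large.
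\end{proof}

To treat many cardinals at once we need a preservation lemma.

\begin{lemma}\label{lem:pres}
Let $\kappa$ be a successor cardinal. Statement (i) of Theorem~\ref{thm:pos} is preserved by $\kappa$-closed forcing.
\end{lemma}

\begin{proof}
Suppose that $r$ forces that $\dot K$ is a tournament on $\kappa$ containing neither $K_\alpha$ nor $K_{\beta^*}$, where $\alpha,\beta<\kappa$. Choose a decreasing sequence $(r_\gamma)_{\gamma<\kappa}$ below $r$ such that $r_\gamma$ decides the restriction of $\dot K$ to $\gamma$. These decisions define a tournament in the ground model. It contains $K_\alpha$ or $K_{\beta^*}$, and the copy lies below some $\gamma<\kappa$. Then $r_\gamma$ forces this copy to be in $\dot K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The first assertion follows from Lemma~\ref{lem:levy} and Proposition~\ref{prop:guide}.

For the second, define a class-length iteration $(\PP_i)$ with full supports. Given $\PP_i$, let $\kappa_i$ be the least weakly compact cardinal above $|\PP_i|$ and all earlier $\kappa_l$. In the extension by $\PP_i$, let $\lambda_i$ be the least uncountable regular cardinal which is at least $\sup_{l<i}\kappa_l$, and force with $\Col(\lambda_i,{<}\kappa_i)$. Thus $\lambda_0=\omega_1$ and $\lambda_{i+1}=\kappa_i$. By the factor lemma \cite[Chapter~21]{J}, the remainder of the iteration is $\kappa_i$-closed in the extension by $\PP_{i+1}$. As usual, this implies that the whole iteration preserves ZFC.

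Small forcing preserves weak compactness, so (i) holds at $\kappa_i=\lambda_i^+$ after forcing with $\PP_{i+1}$. By Lemma~\ref{lem:pres} it holds in the final model, and (ii) follows as in Proposition~\ref{prop:guide}. The uncountable regular cardinals of the final model are exactly the $\lambda_i$. The $i$th collapse makes $2^{<\lambda_i}=\lambda_i$, and no bounded subsets of $\lambda_i$ are added later, so GCH holds. The successor of $\omega$ is covered by Remark~\ref{rem:omega}.
\end{proof}

\subsection{GCH does not give \ref{u4}$\Rightarrow$\ref{u2}}

In this section we prove Theorem~\ref{thm:neg}. Fix an infinite cardinal $\mu$, and put $\lambda=\mu^+$ and $\kappa=\mu^{++}$. A set of ordinals is \emph{above} another if each of its elements exceeds each element of the other, and we use \emph{above} and \emph{below} likewise for single ordinals.

We will force a tournament $K$ on $\kappa$ with two properties.
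\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{b1} If $|X|=\lambda$, $|Y|=\mu$ and $Y$ is above $X$, then neither $X\to Y$ nor $Y\to X$.
\item\label{b2} Let $f$ be a pattern whose domain $D$ has order type $\lambda$. Suppose that, for every proper initial segment $E$ of $D$, some vertex above $E$ realizes $f\rs E$. Then some vertex above $D$ realizes $f$.
\end{enumerate}
Property \ref{b1}, and the way we force it, come from Prikry's work on polarized partitions \cite{P} and Hajnal's adaptation of it to $\omega_2\not\to(\omega_1+\omega)^2_2$ (see \cite{HL}). Shelah \cite{Sh} and Soukup \cite{So} forced related colorings of $\omega_2$ which omit a coloring of size $\aleph_1$. Here the omitted object must be a short graph, and \ref{b2} is what makes this possible.

\begin{lemma}\label{lem:omit}
There is a short graph on $\lambda$ vertices which embeds into no tournament on $\kappa$ satisfying \ref{b1} and \ref{b2}.
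\end{lemma}

\begin{proof}
Take disjoint classes $A$ and $B_h$, for $h\in V(H(\mu))$, each of cardinality $\lambda$. Put $A\to B_h$ for all $h$, and $B_h\to B_{h'}$ whenever $h\to h'$ in $H(\mu)$. This graph is short. Suppose that it is a subgraph of $K$. Keeping only the first $\lambda$ elements of each class, we may assume that all classes have order type $\lambda$.

Let $\delta=\sup A$. If $\sup B_h\ne\delta$, then one of $A$ and $B_h$ has $\mu$ elements above the other, contrary to \ref{b1}. So every class is cofinal in $\delta$ and has at most $\mu$ elements below any $\gamma<\delta$. As there are only $\mu$ classes, every non-empty union of classes has order type $\lambda$.

Let $f_h$ be the pattern which is $+$ on $A$ and on each $B_{h'}$ with $h'\to h$, and is $-$ on each $B_{h'}$ with $h\to h'$. Every member of $B_h$ realizes $f_h$, and $B_h$ has members above each proper initial segment of $\dom f_h$. By \ref{b2}, some $y_h\ge\delta$ realizes $f_h$. Since $A\to\{y_h:h\in V(H(\mu))\}$, property \ref{b1} shows that there are fewer than $\mu$ distinct vertices $y_h$.

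If $h\to h'\to h''$, then $\{y_h\}\to B_{h'}\to\{y_{h''}\}$, so $y_h\ne y_{h''}$. Color each $h$ by $y_h$ together with one bit recording whether $h$ has an in-neighbor $h'$ with $y_{h'}=y_h$. By the previous observation, adjacent vertices of $H(\mu)$ receive different colors.

There are fewer than $\mu$ colors, so there is a regular $\rho\le\mu$ which exceeds their number. For each $\alpha<\rho$, choose a color $c(\alpha)$ which occurs on $(\alpha,\beta)$ for unboundedly many $\beta<\rho$. There are $\gamma<\alpha<\rho$ with $c(\gamma)=c(\alpha)$. Choose $\beta<\beta'<\rho$ such that $(\alpha,\beta)$ and $(\gamma,\beta')$ both have this color. These vertices are adjacent, a contradiction.
\end{proof}

Now assume GCH. A condition in the forcing $\PP$ is a triple $p=(K_p,\mathcal L_p,\mathcal U_p)$. Here $K_p$ is a tournament on a set $u_p\subseteq\kappa$ with $|u_p|\le\mu$, and $\mathcal L_p$ and $\mathcal U_p$ are sets of at most $\mu$ patterns in $K_p$, subject to the following.
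\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{c1} Every pattern in $\mathcal L_p\cup\mathcal U_p$ has a domain of cardinality $\mu$.
\item\label{c2} If $f\in\mathcal U_p$, then every non-empty final segment of $\dom f$ has cardinality $\mu$, and no vertex of $u_p$ above $\dom f$ realizes $f$.
\end{enumerate}
We put $q\le p$ if $K_p$ is a subtournament of $K_q$, $\mathcal L_p\subseteq\mathcal L_q$, $\mathcal U_p\subseteq\mathcal U_q$, and
\begin{enumerate}[label=\textbf{C\arabic*},start=3]
\item\label{c3} if $f\in\mathcal L_p$, then no vertex of $u_q\setminus u_p$ below $\dom f$ realizes $f$.
\end{enumerate}

We will twice use a simple observation. Suppose that we have at most $\mu$ tasks, each of which can be completed by suitably orienting any one of $\mu$ pairs of vertices. Then all can be completed together: list them in order type at most $\mu$ and use a new pair for each.

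\begin{lemma}\label{lem:forcing}
The forcing $\PP$ is $\lambda$-closed and $\kappa$-c.c., and it preserves cardinals and GCH. For each $S\subseteq\kappa$ with $|S|\le\mu$, the conditions $p$ with $S\subseteq u_p$ are dense.
\end{lemma}

\begin{proof}
The coordinatewise union of a decreasing sequence of length less than $\lambda$ is a lower bound for it. To add one vertex $y$ to $p$, we must stop $y$ from realizing at most $\mu$ patterns $f$. Each such task is completed by orienting any one pair $\{x,y\}$ with $x\in\dom f$, so the observation applies. Together with closure, this proves the density statement.

Now take $\kappa$ conditions. Since $\lambda^\mu=\lambda$, there are only $\lambda$ isomorphism types of tournaments on ordinals below $\lambda$, and the $\Delta$-system lemma applies. So we can find two of the conditions, $p$ and $p'$, with vertex sets $u$ and $u'$, such that the following hold for $w=u\cap u'$. The set $u\setminus w$ is above $w$, the set $u'\setminus w$ is above $u$, and the order isomorphism $\pi:u\to u'$ is an isomorphism from $K_p$ to $K_{p'}$. Note that $\pi$ fixes $w$ pointwise.

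We form a common extension on $u\cup u'$ by taking unions and orienting the pairs between $u\setminus w$ and $u'\setminus w$. There are four requirements to check.
\begin{itemize}
\item Let $f\in\mathcal U_p$ and $y\in u'\setminus w$. If $\dom f\subseteq w$, then $y$ does not realize $f$, because $\pi^{-1}(y)$ does not. Otherwise $|\dom f\setminus w|=\mu$, and we have a task which can be completed by any pair $\{x,y\}$ with $x\in\dom f\setminus w$.
\item Let $f\in\mathcal U_{p'}$ and let $x\in u\setminus w$ be above $\dom f$. Then $\dom f\subseteq w$, and $x$ does not realize $f$, because $\pi(x)$ does not.
\item If $f\in\mathcal L_p$, then no vertex of $u'\setminus w$ is below $\dom f$.
\item Let $f\in\mathcal L_{p'}$ and let $x\in u\setminus w$ be below $\dom f$. Then $\dom f\subseteq u'\setminus w$, and we have a task which can be completed by any pair $\{x,y\}$ with $y\in\dom f$.
\end{itemize}
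There are at most $\mu$ tasks, so $p$ and $p'$ are compatible. Hence $\PP$ is $\kappa$-c.c.\ and preserves cardinals. Finally $|\PP|=\kappa$, so GCH is preserved by closure and the usual count of nice names.
\end{proof}

\begin{lemma}\label{lem:generic}
If $g$ is $\PP$-generic, then the tournament $K=\bigcup_{p\in g}K_p$ on $\kappa$ satisfies \ref{b1} and \ref{b2} in $V[g]$.
\end{lemma}

\begin{proof}
For \ref{b1}, note that $Y\in V$ by closure. Any condition $p$ with $Y\subseteq u_p$ can be extended by adding both constant patterns on $Y$ to $\mathcal L_p$. So some $p\in g$ has both in $\mathcal L_p$. By \ref{c3}, every vertex below $Y$ which realizes one of them belongs to $u_p$, and $|u_p|<\lambda$.

For \ref{b2}, suppose that $p_0$ forces that $\dot f$ is a pattern whose domain $\dot D$ has order type $\lambda$, and that no vertex above $\dot D$ realizes $\dot f$. It suffices to find an extension of $p_0$ forcing that the hypothesis of \ref{b2} fails for $\dot f$. We construct conditions $p_0\ge p_1\ge\cdots$ and patterns $\emptyset=f_0\subseteq f_1\subseteq\cdots$ in $V$, with domains $E_n$, such that
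\begin{itemize}
\item $p_{n+1}$ forces that $E_{n+1}$ is an initial segment of $\dot D$ and that $f_{n+1}=\dot f\rs E_{n+1}$;
\item $E_{n+1}\subseteq u_{p_{n+1}}$ and $|E_{n+1}\setminus E_n|=\mu$;
\item no vertex of $u_{p_n}$ above $E_{n+1}$ realizes $f_{n+1}$ in $K_{p_{n+1}}$.
\end{itemize}
To find $p_{n+1}$, pass to an extension by a generic filter containing $p_n$, and let $f$ and $D$ be the values of the names. For each $y\in u_{p_n}$ there is $x_y\in D$ such that $y\le x_y$ or $y\notin N^{f(x_y)}(x_y)$. Since $\lambda$ is regular, some proper initial segment $E_{n+1}$ of $D$ contains $E_n$, all the $x_y$, and $\mu$ points outside $E_n$. By closure, $f_{n+1}=f\rs E_{n+1}$ belongs to $V$. A sufficiently strong condition $p_{n+1}\le p_n$ in the filter has the required properties.

Back in $V$, let $p$ be the union of the $p_n$, and let $f'=\bigcup_nf_n$, with domain $E$. Every non-empty final segment of $E$ includes some $E_{n+1}\setminus E_n$, so has cardinality $\mu$. Every $y\in u_p$ lies in some $u_{p_n}$, so no $y\in u_p$ above $E$ realizes $f'$. We may therefore add $f'$ to $\mathcal U_p$. The resulting condition forces that $E$ is a proper initial segment of $\dot D$ and, by \ref{c2}, that no vertex above $E$ realizes $\dot f\rs E$.
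\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Force with $\PP$, and add $\kappa$ isolated vertices to the graph of Lemma~\ref{lem:omit}. The resulting graph satisfies \ref{u4}, and by Lemma~\ref{lem:generic} it does not embed into the generic tournament. Cardinals and GCH are preserved by Lemma~\ref{lem:forcing}.
\end{proof}

\section{Limit cardinals}

In this section we prove Theorems~\ref{thm:limit} and~\ref{thm:dich}. All the arguments are in ZFC.

\subsection{Characterizing the cardinals at which \ref{u4} implies \ref{u2}}

We start with the positive direction. The first paragraph of the proof is a case of the canonization lemma of Erd\H{o}s, Hajnal and Rado (see \cite{EHMR}).

\begin{proposition}\label{prop:singpos}
Let $\kappa$ be a singular strong limit cardinal whose cofinality $\theta$ satisfies $\theta\to(\theta)^2_2$. Then \ref{u4}$\Rightarrow$\ref{u2} holds at $\kappa$.
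\end{proposition}

\begin{proof}
Choose regular cardinals $(\kappa_i)_{i<\theta}$, cofinal in $\kappa$, with $\kappa_i>2^{\theta+\sum_{j<i}\kappa_j}$. Let $K$ be a tournament of cardinality $\kappa$, and take disjoint sets of vertices $V_i$ with $|V_i|=\kappa_i$. Choose $V_i'\subseteq V_i$ of cardinality $\kappa_i$ whose members all have the same out-neighbors in $\bigcup_{j<i}V_j$. For $x\in V_i'$ and $l>i$, all edges between $x$ and $V_l'$ then have the same direction. Since $2^\theta<\kappa_i$, there is $B_i\subseteq V_i'$ of cardinality $\kappa_i$ on which these directions do not depend on $x$. Thus $B_i\to B_l$ or $B_l\to B_i$ whenever $i<l$.

By $\theta\to(\theta)^2_2$, the same alternative holds for all pairs from an unbounded set of indices. Property \ref{u4} is preserved by reversing all edges, so we may assume that it is the first alternative. After reindexing we have $|B_i|\ge\kappa_i$, and $B_i\to B_l$ for all $i<l<\theta$.

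Let $G$ be a graph on $\kappa$ satisfying \ref{u4}. Write $\Gamma^-(v)$ for the set of vertices from which $v$ can be reached by a directed path, including $v$ itself. Put
\[D_i=\bigcup\{\Gamma^-(v):v<\kappa_i,\ |\Gamma^-(v)|\le\kappa_i\}\qquad\text{and}\qquad L_i=D_i\setminus\bigcup_{j<i}D_j.\]
By \ref{u4}, the sets $L_i$ partition $V(G)$. Each $D_i$ is closed under taking in-neighbors, so an edge from $L_j$ to $L_i$ has $j\le i$. Since $|L_i|\le\kappa_i$ and $|B_{i+1}|>2^{\kappa_i}$, Fact~\ref{fact}(iii) gives an embedding of $G[L_i]$ into $K[B_{i+1}]$. The union of these maps embeds $G$ into $K$.
\end{proof}

For the negative direction we adapt the proof of \cite[Theorem~3.5]{BDL} to maps which need not be injective.

\begin{lemma}\label{lem:mono}
Let $\theta$ be regular and let $(R,\prec)$ be a linear order with no strictly monotone sequence of length $\theta$. Suppose that $F:\theta\times\theta\to R$ satisfies $F(h)\preceq F(h')$ whenever $h\to h'$ in $H(\theta)$. Then there is $x\in R$ such that for every $\xi<\theta$ we have $F(\alpha,\beta)=x$ for some $\alpha,\beta\ge\xi$.
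\end{lemma}

\begin{proof}
For each $\beta<\theta$ there is $\alpha_\beta\ge\beta$ such that $F(\alpha_\beta,\beta)\preceq F(\alpha,\beta)$ for unboundedly many $\alpha<\theta$. Otherwise, by regularity, the values $F(\alpha,\beta)$ would contain a strictly decreasing sequence of length $\theta$. Put $x_\beta=F(\alpha_\beta,\beta)$.

If $\beta<\delta$, choose $\alpha>\alpha_\delta$ with $x_\beta\preceq F(\alpha,\beta)$. Since $(\alpha,\beta)\to(\alpha_\delta,\delta)$, we get $x_\beta\preceq x_\delta$. So $(x_\beta)_{\beta<\theta}$ is weakly increasing, and hence eventually constant. Its eventual value is the required $x$.
\end{proof}

We need two classical linear orders (see \cite[Chapter~9]{J}). For infinite $\mu$, the lexicographic order on $\{0,1\}^\mu$ has no strictly monotone sequence of length $\mu^+$. Also, if $\theta$ is uncountable, regular and not weakly compact, then some linear order of cardinality $\theta$ has no strictly monotone sequence of length $\theta$. This is a suborder of the previous example if $\theta$ is not a strong limit, and a lexicographically ordered $\theta$-Aronszajn tree otherwise.

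\begin{proposition}\label{prop:singneg}
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\mu^+<\kappa\le2^\mu$ for some infinite $\mu$, or
\item $\kappa$ is singular and $\theta=\cof(\kappa)$ is uncountable and not weakly compact.
\end{enumerate}
Then some graph on $\kappa$ vertices satisfies \ref{u4} but fails to embed into some transitive tournament of cardinality $\kappa$.
\end{proposition}

\begin{proof}
Case (i) is due to \cite{BDL}. Add $\kappa$ isolated vertices to $H(\mu^+)$. By Lemma~\ref{lem:mono}, the result does not embed into $K_R$ for any suborder $R$ of $\{0,1\}^\mu$.

In case (ii), let $\prec$ be a linear order on $\theta$ with no strictly monotone sequence of length $\theta$. Choose cardinals $(\kappa_i)_{i<\theta}$, cofinal in $\kappa$, with $\kappa_i>\theta+\sum_{j<i}\kappa_j$. Let $K$ consist of disjoint transitive tournaments $B_i$ of cardinality $\kappa_i$, with $B_i\to B_j$ when $i\prec j$. Then $K$ is transitive and has cardinality $\kappa$.

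Obtain $G$ from $H(\theta)$ by replacing each vertex $(\alpha,\beta)$ with an independent set $C_{\alpha,\beta}$ of cardinality $\kappa_{\min(\alpha,\beta)}$, and each edge with all the edges between the corresponding sets in that direction. Then $G$ is transitive and short, and it has $\kappa$ vertices. The out-neighbors of a vertex of $C_{\alpha,\beta}$ lie in sets $C_{\gamma,\delta}$ with $\gamma<\alpha$, so there are at most $\kappa_\alpha$ of them. Similarly there are at most $\kappa_\beta$ in-neighbors. So $G$ satisfies \ref{u4}.

Suppose that $\varphi$ embeds $G$ into $K$. By the choice of the $\kappa_i$, the set $\varphi(C_{\alpha,\beta})$ meets $B_i$ for some ordinal $i\ge\min(\alpha,\beta)$. Let $F(\alpha,\beta)$ be such an $i$. Then $F$ satisfies the hypothesis of Lemma~\ref{lem:mono}, whose conclusion gives an ordinal $x<\theta$ with $x\ge\xi$ for all $\xi<\theta$. This is impossible.
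\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
If $\kappa$ is not a strong limit, then $\kappa\le2^\mu$ for some infinite $\mu<\kappa$, and $\mu^+<\kappa$ because $\kappa$ is a limit cardinal. So the stated conditions are necessary by Proposition~\ref{prop:singneg}. They are sufficient for singular $\kappa$ by Proposition~\ref{prop:singpos}. For regular $\kappa$, sufficiency is \cite[Theorem~3.4]{BDL}, and follows from Fact~\ref{fact}(iii) and Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Unavoidable graphs need not be strongly unavoidable}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The implication holds at regular cardinals by \cite[Theorems~1.1 and~1.2]{BDL}. So let $\kappa$ be singular, let $\theta=\cof(\kappa)$, and let $(\kappa_i)_{i<\theta}$ be infinite cardinals below $\kappa$ with supremum $\kappa$. Let $G$ be the disjoint union of stars $S_i$, for $i<\theta$, where $S_i$ has $\kappa_i$ edges directed away from its center.

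Every tournament of cardinality $\kappa$ contains $S_i$. Indeed, take a set $X$ of $\kappa_i$ vertices. If no member of $X$ has out-degree at least $\kappa_i$, then some vertex $y$ lies outside $X\cup\bigcup_{x\in X}N^+(x)$, and $X\subseteq N^+(y)$. We can therefore embed the stars disjointly in turn, since fewer than $\kappa$ vertices have been used at each step. So $G$ is $\kappa$-unavoidable.

Now let $\tau$ be the order $(\theta^+)^*+\kappa$, which has cardinality $\kappa$. In any copy of $G$ in $K_\tau$, some vertex of $K_\tau$ precedes all $\theta$ centers. This vertex is neither a center nor an out-neighbor of a center, so the copy is not spanning.
\end{proof}

The degrees in this example are unbounded below $\kappa$. The second part of \cite[Question~3.6]{BDL} asks what happens when they are bounded.

\begin{corollary}\label{cor:bounded}
A singular cardinal $\kappa$ is a strong limit if and only if every short graph on $\kappa$ vertices whose degrees are bounded by some $\nu<\kappa$ is strongly $\kappa$-unavoidable.
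\end{corollary}

\begin{proof}
We may take $\nu$ infinite, so that all components have at most $\nu$ vertices. If $\kappa$ is a strong limit, apply Fact~\ref{fact}(iii) and Lemma~\ref{lem:cover}. If not, the graph in Proposition~\ref{prop:singneg}(i) has degrees at most $\mu^+<\kappa$ and is not $\kappa$-unavoidable.
\end{proof}

\section{Transitive tournaments}

In this section we prove Theorem~\ref{thm:trans}. What remains is to find chains, in the sense of Section~\ref{sec:long}, in linear orders. Here $\lambda$ may be singular.

\begin{lemma}\label{lem:linear}
Let $\lambda$ be an infinite cardinal with $2^{<\lambda}=\lambda$. Every transitive tournament $K$ of cardinality $\kappa=\lambda^+$ has a chain of length $\nu$ for every regular $\nu\le\lambda$.
\end{lemma}

\begin{proof}
If $X$ is a copy of $K_\kappa$ or $K_{\kappa^*}$ in $K$, then the constant sequence with value $X$ is a chain. So assume that there is no such copy.

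Regard $K$ as a linear order, and call two vertices equivalent if at most $\lambda$ vertices lie between them. Every equivalence class has cardinality at most $\lambda$. Otherwise a class would have a large set $W$ of members on one side of some member, say after it. Each element of $W$ has at most $\lambda$ predecessors in $W$, so we could recursively choose a copy of $K_\kappa$ in $W$.

Hence there are $\kappa$ pairwise inequivalent vertices. Since $2^{<\nu}\le\lambda$, Fact~\ref{fact}(ii) gives a strictly monotone sequence $(y_\xi)_{\xi<\nu}$ among them. The open intervals between $y_\xi$ and $y_{\xi+1}$ are large and form a chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Proposition~\ref{prop:singneg} shows that (i) implies (ii). Conversely, assume (ii). If $\kappa$ is a limit cardinal, then it is a strong limit and Theorem~\ref{thm:limit} gives (i).

If $\kappa=\lambda^+$, then (ii) says that $2^{<\lambda}=\lambda$. By Lemma~\ref{lem:linear}, applied to each large subtournament, every transitive tournament of cardinality $\kappa$ satisfies the hypothesis of Lemma~\ref{lem:chain}. By that lemma and Fact~\ref{fact}(i), it contains every short graph on at most $\lambda$ vertices. The components of a graph satisfying \ref{u4} are such graphs. We can embed them disjointly in turn, since at each step the unused vertices form a transitive tournament of cardinality $\kappa$.
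\end{proof}

\end{document}
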